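# Efficient estimation of cure probabilities from arbitrarily short follow-up without a latency model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mixture cure models separate the probability of being uncured (incidence) from the survival of the uncured (latency). Their root-$n$ theory has relied on follow-up lasting until all uncured subjects have failed, and usually also on a regression model for the latency. We replace both requirements by one that is weaker than sufficient follow-up and weaker than the Cox model: two distinct latency distributions are never proportional on the observation window. Suppose that the latency depends on linear indices in an unknown way. Under mild conditions on the design, a logistic incidence is then identified from any window, however short, exactly when its index is not a combination of the latency indices. Identification extends to unknown nonlinear latency scores. With an unknown link, the curative index is identified and the uncure probabilities are identified up to one constant. For smooth models, we construct a two-step estimator that is root-$n$ consistent, asymptotically normal and efficient, with no model for the dependence of censoring on the covariates.

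## 1. Introduction

Cure models describe the time to an event that part of the population never experiences [1]. Their attraction in oncology is that they can tell a treatment that cures from one that postpones relapse. The difficulty is that a patient who is free of relapse when the study ends may belong to either group.

The standard analysis rests on two assumptions. The first is a model for the latency, most often the Cox model, fitted by maximum likelihood [12, 18]. The second is sufficient follow-up: the study must outlast the event times of the uncured. Patilea and Van Keilegom [16] leave the latency unspecified. Musta, Patilea and Van Keilegom [14] add a presmoothing step that is designed to make the incidence less sensitive to the latency model. Unknown incidence links are studied in [2, 15]. All this theory assumes sufficient follow-up, which current guidance treats as a prerequisite [13]. The main alternative is to extrapolate the tail by extreme value methods [3, 5, 6]. These require assumptions on the unobserved tail and follow-up that reaches far into it.

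Here we show that covariates can take the place of both assumptions. The early shape of the event time distribution does not involve the cure probability, so it reveals which patients share a latency. Among such patients, ratios of event probabilities are ratios of uncure probabilities. Theorem 1 says when these ratios determine the incidence. Theorem 2 gives efficient root-$n$ estimation, even when the link, the latency family and the latency regression function are all unknown. Theorem 3 shows that, for linear indices, the information is proportional to the fraction of uncured subjects who fail in the window. To our knowledge, this is the first root-$n$ theory for the incidence with a nonparametric, covariate-dependent latency and insufficient follow-up.

Several ingredients have precedents. Li, Taylor and Sy [11] identify a logistic incidence when the latency is free of covariates or follows the Cox model. Hanin and Huang [7] relate identifiability to rescaling of the latency and to the sharing of covariates between the components. Our condition (I4) is a form of their non-scalability. Excluding known covariates from one factor of a product is also used in positive-unlabeled learning [4, 22]. We require no exclusion, since the relevant directions are learned from the event times. Identification of a level through the logistic shape is familiar from presence-only data [10], and is known to be fragile [8]. This is why we also treat unknown links. Efficient estimation in index models for censored data, without a separate incidence, is developed in [23].

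Section 2 presents the model and its identification, Section 3 the estimator, and Section 4 the asymptotic results. The proofs are in the Appendix.

## 2. The mixture cure model on a short window

Let $T\in(0,\infty]$ be the event time, with $T=\infty$ for cured subjects. Let $C$ be the censoring time and $X\in\mathbb R^p$ the covariates. Fix any $\tau>0$. We observe $n$ independent copies of $(Y,\Delta,X)$, where $Y=\min(T,C,\tau)$ and $\Delta=1\{T\le\min(C,\tau)\}$. The model is
$$
F(t|x)=P(T\le t\mid X=x)=g(a(x))\,F_u(t|x),\qquad a(x)=\alpha+\gamma^Tx. \tag{1}
$$
Here $g(a(x))\in(0,1]$ is the probability of being uncured and $F_u$ is the latency distribution function. We write $\psi=\log g$, and a subscript $0$ marks true values. The following conditions hold throughout.

- **(I1)** $T\perp C\mid X$, and $P(C\ge\tau\mid X)\ge c_0>0$ almost surely.
- **(I2)** $X=(W,D)$ has support $\mathcal X=\mathcal W\times\mathcal D$, on which its density is bounded away from zero and infinity. The set $\mathcal W\subset\mathbb R^q$ is compact and convex with nonempty interior. The set $\mathcal D$ is finite and not contained in a hyperplane. The discrete part $D$ may be absent.
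- **(I3)** Either $g$ is the logistic function $\phi(z)=e^z/(1+e^z)$, or $g$ is unknown. In the second case $\alpha=0$, $\gamma_1=1$, and $\psi$ is $C^2$ with $\psi'>0>\psi''$ on an interval containing $a(\mathcal X)$.
- **(I4)** $F_u(t|x)$ is continuous in $x$, and $F_u(\tau|x)>0$. If $F_u(\cdot|x)=cF_u(\cdot|x')$ on $[0,\tau]$, then $c=1$.

The last part of (I4) is the key assumption. It excludes covariate effects on the latency that imitate curative effects exactly. It holds under sufficient follow-up, because then $F_u(\tau|x)=1$. It also holds, for every $\tau$, in any family with strictly monotone likelihood ratio. Examples are the Cox and proportional odds models with a continuous baseline and an arbitrary continuous regression function.

A parameter is called *compatible* if some model satisfying (I1)–(I4), with the same type of link, has this parameter and gives the true law of the data. It is *identified* if only its true value is compatible.

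Suppose that on $[0,\tau]$ the true latency depends on $x$ only through a score $r_0(x)\in\mathbb R^k$. This is a property of the true distribution, and competing models need not share it. Write $v_W$ for the first $q$ rows of a vector or matrix $v$. Call $x=(w,d)$ *interior* if $w$ is interior to $\mathcal W$. A map on $\mathcal X$ *overlaps* if it takes a common value at some interior points $x_d=(w_d,d)$, one for each $d\in\mathcal D$. Overlap is automatic without discrete covariates. We consider two situations.

- **(S1)** The link is logistic, $r_0(x)=\beta_0^Tx$ overlaps, $\gamma_{0,W}\ne0$, and $\gamma_0\notin\operatorname{span}(\beta_0)$.
- **(S2)** The index $a_0$ overlaps and $r_0$ is $C^2$ in $w$. At every $x$, the vector $\gamma_{0,W}$ and the $k$ gradients $\nabla_w r_{0j}(x)$ are linearly independent. Let $R(x)$ be the span of these gradients. Either $r_0$ is linear, or only multiples of $\gamma_{0,W}$ belong to $\operatorname{span}(\gamma_{0,W})+R(x)$ for all interior $x$.

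For example, take one continuous covariate, a binary treatment and the score $w+\beta d$, where $|\beta|$ is less than the length of $\mathcal W$. Then (S1) reads $\gamma_{0,1}\neq0$ and $\gamma_{0,2}\ne\beta\gamma_{0,1}$. When $q\ge k+2$, the last requirement in (S2) can be met by an arbitrarily small tilt of the gradients at finitely many points.

**Theorem 1.** *Assume (I1)–(I4), for any $\tau>0$.*

1. *With the logistic link, (S1) or (S2) implies that $(\alpha_0,\gamma_0)$ is identified. Hence so are all cure probabilities and the latency on $[0,\tau]$.*
2. *With an unknown link, (S2) implies that $\gamma_0$ is identified. The compatible uncure probabilities are exactly the functions $c\,g_0(a_0(x))$ with*
$$
\max_xF_{u,0}(\tau|x)\le c\le 1/\max_xg_0(a_0(x)).
$$
3. *Let the link be logistic and $r_0(x)=\beta_0^Tx$, and suppose that different scores give different latencies on $[0,\tau]$. If $\gamma_0\in\operatorname{span}(\beta_0)$, then every $\gamma\in\operatorname{span}(\beta_0)$ is compatible, together with any sufficiently large $\alpha$.*

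For a single index, parts 1 and 3 say that curative and life-prolonging effects can be separated exactly when they are not proportional. If they are proportional, even the sign of the curative effect is lost. By part 2, relative uncure probabilities do not depend on the logistic assumption. Their level is also determined if follow-up is known to be sufficient at some covariate value, which need not be specified.

Dependent censoring can be handled as well. Replace $T$ by $\infty$ for every censored subject, and replace $C$ by $\tau$. The new data satisfy (I1), and they satisfy (1) on $[0,\tau]$ with the same incidence and with latency
$$
F_u^*(t|x)=P(T\le t,\ T\le C\mid T<\infty,\ X=x).
$$
All our results therefore allow dependence between $T$ and $C$, provided that the assumptions on the latency hold for $F_u^*$.

## 3. The estimation procedure

Suppose that the latency has density $\exp\eta(t,r(x))$ on $[0,\tau]$. The logarithm of the density of $F(\cdot|x)$ is then
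$$
L_\theta(t,x)=\psi(a(x))+\eta(t,r(x)),\qquad \theta=(\xi,\psi,r,\eta),\quad \xi=(\alpha,\gamma). \tag{2}
$$
We define $\psi$ on a compact interval $\mathcal A$ and $\eta$ on $[0,\tau]\times\mathcal B$, where $\mathcal B\subset\mathbb R^k$ is a closed cube and $k\le q$. Let $\eta^\circ$ be $\eta$ minus its average over $t$. The score is normalized in one of two ways.

- **(L)** $r(x)=\beta^Tx$, and the first $k$ rows of $\beta$ form the identity matrix.
- **(NL)** $r$ is unrestricted, and $\int_0^\tau m(t)\eta(t,b)\,dt=b$ for all $b\in\mathcal B$. Here $m:[0,\tau]\to\mathbb R^k$ is a given bounded function with $\int_0^\tau m=0$.

Normalization (NL) labels each latency by $k$ contrasts of its log density. For $k=1$, the choice $m(t)=t-\tau/2$ works for every family in which $\partial^2\eta/\partial t\,\partial b$ never vanishes. This includes the Cox and proportional odds models with a smooth positive baseline density.

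Put $S_\theta(t|x)=1-\int_0^te^{L_\theta(z,x)}dz$. One observation has log-likelihood
$$
\ell_\theta=\Delta L_\theta(Y,X)+(1-\Delta)\log S_\theta(Y|X).
$$
Fix an integer $s\ge4q+3$ and a constant $M$. Let $\Theta_M$ be the set of normalized $\theta$ with the following properties:

- The finite-dimensional parameters are bounded by $M$. The derivatives of the unknown functions up to order $s$ are bounded by $M$ and $M$-Lipschitz.
- $a(\mathcal X)\subset\mathcal A$, $r(\mathcal X)\subset\mathcal B$ and $S_\theta(\tau|x)\ge1/M$.
- With an unknown link, $\psi'\ge1/M$ and $\psi''\le-1/M$.
- Under (L), $\|\eta^\circ(\cdot,b)-\eta^\circ(\cdot,b')\|_{L^2[0,\tau]}\ge|b-b'|/M$ on $\mathcal B$.

Let $\mathbb H$ be the Hilbert space of directions $u=(u_\xi,u_\psi,u_r,u_\eta)$ that preserve the normalizations, with $u_\psi=0$ for the logistic link. It carries the Euclidean norm on finite-dimensional components and the Sobolev $H^s$ norm on functions. The derivative of (2) in direction $u$ is
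$$
\dot L_\theta u=\psi'(a)(u_\alpha+u_\gamma^Tx)+u_\psi(a)+\nabla_b\eta(t,r)^Tu_r+u_\eta(t,r).
$$
The likelihood score is $\dot\ell_\theta u=A_\theta\dot L_\theta u$, where
$$
A_\theta h=\Delta h(Y,X)-\frac{1-\Delta}{S_\theta(Y|X)}\int_0^Yh(t,X)e^{L_\theta(t,X)}dt .
$$

Split the sample into halves with empirical measures $\mathbb P_1$ and $\mathbb P_2$. In the first step, let $\tilde\theta$ maximize $\mathbb P_1\ell_\theta$ over $\Theta_M$. In the second step, compute
$$
\hat u=\arg\max_{u\in\mathbb H}\Big\{\mathbb P_2\dot\ell_{\tilde\theta}u-\tfrac12\mathbb P_1(\dot\ell_{\tilde\theta}u)^2-\tfrac1{2n}\|u\|_{\mathbb H}^2\Big\}. \tag{3}
$$
This reduces to a linear system with at most $n$ unknowns. The estimator $\hat\xi_n$ is the average of $\tilde\xi+\hat u_\xi$ and its analogue with the halves exchanged.

### 3.1. Rationale behind the approach

The part of (2) that varies with time determines $r$. What remains is an additive model in $a(x)$ and $r(x)$. Neither operation involves times beyond $\tau$.

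The second step is a scoring correction that removes the first-order bias of $\tilde\xi$. Sample splitting for this purpose goes back to [17], and the penalty of order $1/n$ follows the idea of minimax linear weights in [9]. With this penalty, the efficient influence function only has to be square integrable. We therefore need no smoothness of the censoring distribution or of the covariate density.

## 4. Asymptotic results

We use the following assumptions.

- **(N1)** $\theta_0\in\Theta_M$, and $a_0(\mathcal X)$ and $r_0(\mathcal X)$ lie in the interiors of $\mathcal A$ and $\mathcal B$.
- **(N2)** At every $x$, the gradients $\nabla_wr_{0j}(x)$ are linearly independent. With an unknown link, they remain so after adding $\gamma_{0,W}$. Under (L), $r_0$ overlaps.
- **(N3)** If $(\psi,\xi)$ satisfies (I3) and $\psi(a(x))-\psi_0(a_0(x))$ is a function of $r_0(x)$, then $\xi=\xi_0$ and $\psi-\psi_0$ is constant on $a_0(\mathcal X)$.
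- **(N4)** Let $l(x)=v_0+v^Tx$ be nonzero, with $v_0=v_1=0$ if the link is unknown. Then $\psi_0'(a_0(X))\,l(X)$ is not an $L^2$ limit of functions $f(a_0(X))+h(r_0(X))$. Here $f$ and $h$ are continuous, and $f=0$ if the link is logistic.

Lemma 2 in the Appendix shows that each of (S1) and (S2) implies both (N3) and (N4).

**Theorem 2.** *Assume (I1)–(I4) and (N1)–(N4). There is a centered, square integrable function $\chi$ such that*
$$
\sqrt n(\hat\xi_n-\xi_0)=\frac1{\sqrt n}\sum_{i=1}^n\chi(Y_i,\Delta_i,X_i)+o_P(1)\ \xrightarrow{d}\ N(0,\Sigma).
$$
*The matrix $\Sigma=\operatorname{Var}\chi$ is nonsingular on the free coordinates of $\xi$, and is consistently estimated by (9) below.*

*Suppose also that $F_{u,0}(\tau|x)<1$ and $g_0(a_0(x))<1$ on $\mathcal X$. Then $\hat\xi_n$ is regular and semiparametrically efficient in the model (2), whether or not the law of $(C,X)$ is known.*

In particular, Wald tests for curative effects are valid when follow-up is insufficient for every patient. Condition (N4) cannot be dropped. If it fails, $\|\dot\ell_{\theta_0}u\|_{L^2}$ can be made arbitrarily small with $u_\xi\ne0$ fixed, so the information is singular.

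The next result measures the cost of stopping early. Let $\underline F$ and $\overline F$ be the minimum and maximum of $F_{u,0}(\tau|x)$ over $\mathcal X$. Let $J$ be the information matrix of logistic regression when the cure status is observed.

**Theorem 3.** *Assume (I1)–(I4) and (N1)–(N4), with the logistic link and normalization (L), and let $\gamma_{0,W}\notin\operatorname{span}(\beta_{0,W})$. There is a positive definite matrix $K$, depending only on $\xi_0$, $\beta_0$ and the law of $X$, such that*
$$
c_0\,\underline F\,K\ \preceq\ \Sigma^{-1}\ \preceq\ \overline F\,J .
$$

The matrix $K$ depends neither on $\tau$ nor on the latency family. When $\underline F$ and $\overline F$ are comparable, the asymptotic variance is therefore of the order of the reciprocal of the number of observed events.

The results have limits. The key part of (I4) cannot be tested by itself. The matrix $K$ reflects the curvature of the link and can be small, especially in the direction that fixes the overall level of cure. The required smoothness grows with $q$ and has not been optimized. The first step is a nonconvex problem, and we do not study its computation or the finite-sample performance of the estimator.

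## Appendix A. Proofs

For $x=(w,d)$ and $y\in\mathbb R^q$, write $x+y=(w+y,d)$. The symbol $\lesssim$ hides constants that depend only on the true distribution and the choices made in Section 3.

**Lemma 1.** *Suppose that $\beta^Tx$ overlaps. Call two interior points matched if they have the same value of $\beta^Tx$.*

*(a) If $v^Tx=v^Tx'$ for all matched pairs, then $v\in\operatorname{span}(\beta)$.*

*(b) If $G$ is continuous and $G(X)$ is almost surely a function of $\beta^TX$, then $G(x)=G(x')$ for all matched pairs.*

*Proof.* (a) Varying $w$ shows that $v_W$ is orthogonal to $\ker\beta_W^T$, so $v_W=\beta_Wc$ for some $c$. Then $(v-\beta c)^Tx$ depends only on $d$, and it has the same value at all the points $x_d$. Since $\mathcal D$ lies in no hyperplane, $v=\beta c$.

(b) We have $G(x+y)=G(x'+y)$ for almost all small $y$. Let $y\to0$. ∎

**Lemma 2.** *Each of (S1) and (S2) implies (N3) and (N4).*

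*Proof. Step 1: (N3) under (S1).* By Lemma 1(a), there is a pair $x,x'$, matched for $\beta_0$, with $\delta_0=\gamma_0^T(x'-x)\ne0$. If $G$ is real analytic in $w\in\mathbb R^q$ and agrees on matched pairs, then
$$
G(x+y)=G(x'+y)\quad\text{for all }y\in\mathbb R^q. \tag{4}
$$
Take $G=\psi(a)-\psi(a_0)$. Put $\delta=\gamma^T(x'-x)$ and $H_\delta(z)=\psi(z+\delta)-\psi(z)$. Then (4) becomes
$$
H_\delta(a(x+y))=H_{\delta_0}(a_0(x+y)).
$$
For $\delta\ne0$, the map $H_\delta$ is a bijection from $\mathbb R$ onto the open interval between $0$ and $\delta$. Since $\gamma_{0,W}\neq0$, the right side ranges over the whole interval belonging to $\delta_0$. Comparing ranges gives $\delta=\delta_0$, and hence $a(x+y)=a_0(x+y)$ for all $y$.

Thus $\gamma_W=\gamma_{0,W}$, and $G$ vanishes at all points with the same discrete part as $x$. By overlap, $G(x_d)=0$ for every $d$. So $a-a_0$ is an affine function of $d$ that vanishes on $\mathcal D$, and $\xi=\xi_0$.

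*Step 2: (N4) under (S1).* Suppose that $G=\{1-\phi(a_0)\}l$ is a limit as in (N4). By Lemma 1(b), (4) applies. With $\delta=v^T(x'-x)$, it reads
$$
\{1-\phi(a_0(x+y)+\delta_0)\}\{l(x+y)+\delta\}=\{1-\phi(a_0(x+y))\}\,l(x+y).
$$
Take $y=-z\gamma_{0,W}$ and let $z\to\infty$. The terms containing $\phi$ decay exponentially, so $\delta=0$. As $\delta_0\neq0$, it follows that $l(x+y)=0$ for all $y$. Overlap gives $l(x_d)=0$ for every $d$, and so $l=0$.

*Step 3: (N3) under (S2).* Both alternatives in (S2) have the following consequence. If a fixed vector belongs to $\operatorname{span}(\gamma_{0,W})+R(x)$ for all interior $x$, then it belongs to $c\gamma_{0,W}+R(x)$ for a constant $c$ that does not depend on $x$.

Let $\psi(a)-\psi_0(a_0)$ be a function of $r_0$. It is constant along the level sets of $r_0$, so at interior points
$$
\psi'(a)\gamma_W-\psi_0'(a_0)\gamma_{0,W}\in R(x).
$$
Since $\psi'>0$, we get $\gamma_W\in c\gamma_{0,W}+R(x)$. Linear independence then gives
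$$
c\,\psi'(a(x))=\psi_0'(a_0(x)).
$$
Hence $c>0$. Because $\psi'$ is injective, $a$ is a function of $a_0$. By Lemma 1(a), $\gamma$ is a multiple of $\gamma_0$, and the multiple must be $c$. The last display now says that $\psi(\alpha+c(z-\alpha_0))-\psi_0(z)$ is constant for $z$ in $a_0(\mathcal X)$, which is an interval by overlap.

With an unknown link, the normalization gives $c=1$, and we are done. With the logistic link, this function is constant on $\mathbb R$ by analyticity and tends to zero as $z\to\infty$. Thus $a=a_0$.

*Step 4: (N4) under (S2).* Suppose that $f_j(a_0)+h_j(r_0)\to G=\psi_0'(a_0)l$ in $L^2$. Near any interior point, complete $(a_0,r_0)$ to $C^2$ coordinates $(z,b,y)$ that range over a box. Let $\bar G(z)$ be the average of $G$ over $(b,y)$.

Averaging the convergence shows that $f_j\to\bar G$ in $L^2$ modulo constants. Subtracting shows that $G-\bar G(z)$ is a function of $b$ alone. The derivative $V(z)=\bar G'(z)$ is determined by the sequence $(f_j)$, so it is the same for all boxes that contain the value $z$. Consequently, at every interior point,
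$$
\psi_0''(a_0)\,l\,\gamma_{0,W}+\psi_0'(a_0)v_W=\nabla_wG\in V(a_0)\gamma_{0,W}+R(x).
$$
As in Step 3, $v_W\in c\gamma_{0,W}+R(x)$, and
$$
\psi_0''(a_0)\,l+c\,\psi_0'(a_0)=V(a_0).
$$
Since $\psi_0''<0$, the function $l$ depends only on $a_0$. Lemma 1(a) gives $v\in\operatorname{span}(\gamma_0)$.

With an unknown link, $v_0=v_1=0$ now forces $l=0$. With the logistic link, $V=0$ and $l=c_1+ca_0$. The last display becomes $\phi(z)(c_1+cz)=c$ on an interval, and hence on $\mathbb R$. Letting $z\to-\infty$ gives $c=0$, and then $c_1=0$. ∎

**Proof of Theorem 1.** Under (I1), the product-limit formula determines $F(\cdot|x)$ on $[0,\tau]$ for almost every $x$. By continuity it does so for every $x$. Conversely, this function and the law of $(C,X)$ determine the law of the data. A competing model is therefore compatible exactly when
$$
F_u(t|x)=\frac{g_0(a_0(x))}{g(a(x))}F_{u,0}(t|x),\qquad 0\le t\le\tau. \tag{5}
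$$
If $r_0(x)=r_0(x')$, then (5) makes $F_u(\cdot|x)$ and $F_u(\cdot|x')$ proportional on the window, hence equal by (I4). So $\psi(a)-\psi_0(a_0)$ is a function of $r_0$. Lemma 2 gives part 1 and the identification statements in part 2.

For the converse, suppose that $F(\tau|x)\le g(a(x))\le1$. Suppose also that the ratio in (5) agrees at any two points with the same true latency on $[0,\tau]$. Then (5) defines a latency, after the remaining mass is placed beyond $\tau$. This latency satisfies (I4) because $F_{u,0}$ does.

Taking $g=cg_0$ gives the stated range in part 2. In part 3, the ratio is a function of $\beta_0^Tx$, and $\phi(a(x))\ge F(\tau|x)$ on $\mathcal X$ once $\alpha$ is large. ∎

We now assume (N1)–(N4) and put $\nu=q+1$. All unknown functions have at most $\nu$ continuous arguments. Since $s\ge4\nu-1>\nu+3+\nu/2$, the $H^s$ norm dominates the $C^{\nu+3}$ norm.

Write $\|\cdot\|_2$ for the norm of $L^2(dt\times P_X)$, and use the subscript $0$ for evaluation at $\theta_0$. For $u\in\mathbb H$, define $\omega_u(t,x)=u_\psi(a_0(x))+u_\eta(t,r_0(x))$ and
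$$
\|u\|_*=|u_\xi|+\sup_{t,x}\big\{|u_r(x)|+|\omega_u(t,x)|+|u_\psi'(a_0(x))|+|\nabla_bu_\eta(t,r_0(x))|\big\}.
$$
Then $\|\dot L_0u\|_\infty\lesssim\|u\|_*\lesssim\|u\|_{\mathbb H}$.

**Lemma 3.** *For all $u\in\mathbb H$,*
$$
|u_\xi|\lesssim\|\dot L_0u\|_2,\qquad \|u\|_*\lesssim\|\dot L_0u\|_2^{2/3}\|u\|_{\mathbb H}^{1/3}.
$$

*Proof.* Put $N=\|\dot L_0u\|_2$. We first show that $\|u_r\|_2\lesssim N$. Under (NL), this follows from the identity $u_r(x)=\int_0^\tau m(t)\,\dot L_0u(t,x)\,dt$.

Under (L), write $u_r=U^Tx$, where the first $k$ rows of $U$ vanish. Center $\dot L_0u$ in $t$, and then subtract its conditional mean given $r_0(X)$. Both operations are contractions in $L^2$. They leave
$$
\nabla_b\eta_0^\circ(t,r_0(X))^TU^T\{X-E(X\mid r_0(X))\}.
$$
The last condition in the definition of $\Theta_M$ yields $E|U^T\{X-E(X\mid r_0(X))\}|^2\le M^2N^2$. If the left side vanishes, Lemma 1 gives $U=\beta_0Q$ for some matrix $Q$, and the first $k$ rows give $Q=0$. The left side is thus a positive definite quadratic form in $U$, so $|U|\lesssim N$.

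In both cases it follows that $\|\psi_0'(a_0)(u_\alpha+u_\gamma^Tx)+\omega_u\|_2\lesssim N$. Average over $t$. Condition (N4) and equivalence of norms in finite dimension give $|u_\xi|\lesssim N$. Hence also $\|\omega_u\|_2\lesssim N$.

Next, let $f$ be a function on the convex body $[0,\tau]\times\mathcal W$. For $0<h\le1$, each point lies in a copy of this body, scaled by $h$ and contained in it. Taylor's formula and equivalence of norms for polynomials on that copy give
$$
\|f\|_{C^1}\lesssim h^{-1-\nu/2}\|f\|_{L^2}+h^{\nu+2}\|f\|_{C^{\nu+3}}.
$$
Optimizing over $h$ gives $\|f\|_{C^1}\lesssim\|f\|_{L^2}^{2/3}\|f\|_{C^{\nu+3}}^{1/3}$. Apply this to $u_r$ and $\omega_u$ for each $d\in\mathcal D$. Finally,
$$
\nabla_w\omega_u=u_\psi'(a_0)\gamma_{0,W}+\sum_{j=1}^k\partial_{b_j}u_\eta(t,r_0)\,\nabla_wr_{0j}.
$$
By (N2) and compactness, the coefficients on the right are bounded by a constant times $|\nabla_w\omega_u|$. This proves the second inequality. ∎

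Let $\Theta_0=\{\theta\in\Theta_M:L_\theta=L_0\}$. Its elements can differ, because $\psi$ and $\eta$ are not identified outside the ranges of $a_0$ and $r_0$.

**Lemma 4.** *Every $\theta^*\in\Theta_0$ has $\xi^*=\xi_0$. If $\theta\in\Theta_M$, $u=\theta-\theta^*$ and $v\in\mathbb H$, then*
$$
\|L_\theta-L_0-\dot L_0u\|_\infty\lesssim\|u\|_*^2,\qquad
\|\dot\ell_\theta v-\dot\ell_0v\|_\infty\lesssim\|u\|_*\|v\|_*+\|u\|_*^2\|v\|_{\mathbb H}.
$$

*Proof.* Under (NL), integrating $L_{\theta^*}=L_0$ against $m$ gives $r^*=r_0$. Under (L), centering in $t$ shows that $r^*$ and $r_0$ have the same level sets. Lemma 1(a) and the normalization then give $r^*=r_0$.

Now (N3) gives $\xi^*=\xi_0$. It also shows that $\psi^*-\psi_0$ and $\eta_0-\eta^*$ equal the same constant on the ranges of $a_0$ and $r_0$. By (N2), the first derivatives of the unknown functions agree on these ranges. Hence $\dot L_{\theta^*}=\dot L_0$.

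The contribution of $\eta$ to the first remainder is
$$
\{\eta(t,r)-\eta(t,r_0)-\nabla_b\eta(t,r_0)^Tu_r\}+\nabla_bu_\eta(t,r_0)^Tu_r=O(\|u\|_*^2).
$$
For the second bound, note that
$$
\nabla_b\eta(t,r)-\nabla_b\eta^*(t,r_0)=O(\|u\|_*),
$$
$$
v_\eta(t,r)-v_\eta(t,r_0)=\nabla_bv_\eta(t,r_0)^Tu_r+O(|u_r|^2\|v\|_{\mathbb H}).
$$
The terms in $\psi$ are treated in the same way. This proves the second bound for $(\dot L_\theta-\dot L_0)v$. It carries over to $\dot\ell$, because $S_\theta\ge1/M$ implies
$$
\|A_\theta h\|_\infty\lesssim\|h\|_\infty,\qquad\|(A_\theta-A_0)h\|_\infty\lesssim\|L_\theta-L_0\|_\infty\|h\|_\infty,
$$
and because $\|L_\theta-L_0\|_\infty\lesssim\|u\|_*$. ∎

**Proof of Theorem 2.** *Step 1: the preliminary estimator.* The data have density $e^{\ell_\theta}$ with respect to a finite measure that does not depend on $\theta$. Given $X=x$, this measure is $P(C\ge t\mid X=x)\,dt$ on $\{\Delta=1\}$ and the law of $\min(C,\tau)$ on $\{\Delta=0\}$. The densities are bounded away from zero and infinity on $\Theta_M$. By (I1), the uncensored part alone shows that the Hellinger distance to the truth is at least a constant times $\|L_\theta-L_0\|_2$. Similarly,
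$$
\|h\|_2\lesssim\|A_0h\|_{L^2(P_0)}\lesssim\|h\|_2. \tag{6}
$$

We use two standard results.

- A ball of the Hölder class of order $s+1$ on a bounded convex set of dimension $\nu$ has supremum-norm entropy $O(\epsilon^{-\nu/(s+1)})$ [21, Theorem 2.7.1].
- If a class of densities contains the truth and has Hellinger bracketing entropy $O(\epsilon^{-\kappa})$ with $\kappa<2$, its maximum likelihood estimator has Hellinger error $O_P(n^{-1/(2+\kappa)})$ [19, Theorem 7.4].

Since $\nu/(s+1)\le1/4$, they give $\|L_{\tilde\theta}-L_0\|_2=O_P(n^{-4/9})$.

The set $\Theta_M$ is compact in $C^s$, and hence in $H^s$. So there is a random $\theta^*\in\Theta_0$ such that $u=\tilde\theta-\theta^*$ satisfies $\|u\|_{\mathbb H}=o_P(1)$. By Lemmas 3 and 4, the quantity $N=\|\dot L_0u\|_2=o_P(1)$ satisfies $N\le O_P(n^{-4/9})+o_P(N^{4/3})$. Therefore
$$
\|\dot L_0u\|_2=O_P(n^{-4/9}),\qquad\|u\|_*=O_P(n^{-8/27}).
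$$

*Step 2: the quadratic form in (3).* Write $\dot\ell=\dot\ell_{\tilde\theta}$, and define
$$
B_n(v,v')=P_0[\dot\ell_0v\,\dot\ell_0v']+\tfrac1n\langle v,v'\rangle_{\mathbb H},\qquad
\hat B(v,v')=\mathbb P_1[\dot\ell v\,\dot\ell v']+\tfrac1n\langle v,v'\rangle_{\mathbb H}.
$$
Let $\|v\|_n^2=B_n(v,v)$. Lemma 3 and (6) give
$$
|v_\xi|\lesssim\|v\|_n,\qquad\|v\|_*\lesssim n^{1/6}\|v\|_n,\qquad\|v\|_{\mathbb H}\le n^{1/2}\|v\|_n.
$$
Put $\rho_n=n^{-5/54}$. By Lemma 4,
$$
\sup_{\|v\|_n\le1}\|\dot\ell v-\dot\ell_0v\|_\infty=O_P(n^{-8/27+1/6}+n^{-16/27+1/2})=O_P(\rho_n). \tag{7}
$$

For each observation, the bilinear form $(v,v')\mapsto\dot\ell_0v\,\dot\ell_0v'$ has rank at most one. Its Hilbert–Schmidt norm on $(\mathbb H,B_n)$ is $O(n^{1/3})$. A second moment bound shows that its sample mean differs from its expectation by $O_P(n^{-1/6})$ in that norm. Together with (7) and the Cauchy–Schwarz inequality, this yields
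$$
\sup_{\|v\|_n,\|v'\|_n\le1}|\hat B(v,v')-B_n(v,v')|=O_P(\rho_n). \tag{8}
$$

*Step 3: the influence function.* Fix a vector $\lambda$. Let $\hat v$ and $v_n$ solve
$$
\hat B(\hat v,v)=B_n(v_n,v)=\lambda^Tv_\xi\qquad\text{for all }v\in\mathbb H.
$$
Then $\|v_n\|_n=O(1)$, and (8) gives $\|\hat v-v_n\|_n=O_P(\rho_n)$.

By Lemma 3 and (6), the functional $\dot\ell_0v\mapsto\lambda^Tv_\xi$ is well defined and bounded in $L^2(P_0)$. Let $\lambda^T\chi$ be its Riesz representer in the closure of $\dot\ell_0\mathbb H$. It is centered, and it is nonzero unless the functional vanishes.

The element $v_n$ minimizes $P_0(\dot\ell_0v-\lambda^T\chi)^2+\|v\|_{\mathbb H}^2/n$. This minimum tends to zero by the definition of the closure. With (7), we obtain
$$
P_0(\dot\ell\hat v-\lambda^T\chi)^2=o_P(1).
$$
Since $\hat v$ and $\tilde\theta$ depend only on the first half of the sample, conditioning on that half gives
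$$
(\mathbb P_2-P_0)\dot\ell\hat v=\mathbb P_2\lambda^T\chi+o_P(n^{-1/2}).
$$
The same conditioning shows that
$$
\lambda^T\hat\Sigma\lambda:=\mathbb P_2(\dot\ell\hat v)^2\xrightarrow{P}\lambda^T\Sigma\lambda. \tag{9}
$$

*Step 4: the bias.* The first-order condition for (3) gives $\lambda^T\hat u_\xi=\hat B(\hat v,\hat u)=\mathbb P_2\dot\ell\hat v$. Thus
$$
\lambda^T(\tilde\xi+\hat u_\xi-\xi_0)=(\mathbb P_2-P_0)\dot\ell\hat v+\{\lambda^Tu_\xi+P_0\dot\ell\hat v\}.
$$
It remains to show that the term in braces is $o_P(n^{-1/2})$.

Step 1 gives $\|u\|_n=O_P(n^{-4/9})$, and $\rho_nn^{-4/9}=n^{-29/54}=o(n^{-1/2})$. Also,
$$
\tfrac1n|\langle\hat v,u\rangle_{\mathbb H}|\le n^{-1/2}\|\hat v\|_n\|u\|_{\mathbb H}=o_P(n^{-1/2}).
$$
Hence (8) implies
$$
\lambda^Tu_\xi=\hat B(\hat v,u)=P_0[\dot\ell_0\hat v\,\dot\ell_0u]+o_P(n^{-1/2}).
$$

On the other hand, Taylor's formula and Lemma 4 give, uniformly in the observation,
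$$
e^{\ell_{\tilde\theta}-\ell_0}-1=\dot\ell_0u+O(\|u\|_*^2)=\dot\ell_0u+O_P(n^{-16/27}).
$$
The likelihood score $\dot\ell\hat v$ has mean zero under $\tilde\theta$. Using (7) once more,
$$
P_0\dot\ell\hat v=-P_0[(e^{\ell_{\tilde\theta}-\ell_0}-1)\dot\ell\hat v]=-P_0[\dot\ell_0u\,\dot\ell_0\hat v]+o_P(n^{-1/2}).
$$
The two leading terms cancel. Averaging over the two halves proves the expansion, and the central limit theorem gives normality.

*Step 5: efficiency.* Under the additional strict inequalities, $\theta_0+\epsilon v$ defines a cure model satisfying (I3) and (I4), for each $v\in\mathbb H$ and small $|\epsilon|$. This path is differentiable in quadratic mean, with score $\dot\ell_0v$.

By construction, $\chi$ lies in the closure of these scores, and $P_0[\chi\,\dot\ell_0v]=v_\xi$. Each such score has conditional mean zero given $(C,X)$. So $\chi$ is orthogonal to the scores for the law of $(C,X)$. It is therefore the efficient influence function, whether or not that law is known. An estimator that is asymptotically linear in the efficient influence function is regular and efficient [20, Lemma 25.23]. ∎

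**Proof of Theorem 3.** Let $\zeta=(v_0,v)$ and $l(x)=v_0+v^Tx$. The definition of $\chi$ gives
$$
\zeta^T\Sigma^{-1}\zeta=\inf\{P_0(\dot\ell_0u)^2:\ u\in\mathbb H,\ u_\xi=\zeta\}.
$$

For the upper bound, set the other components of $u$ to zero. Put $F_C=F(\min(C,\tau)|X)$. Conditioning on $(C,X)$ gives
$$
P_0(\dot\ell_0u)^2=E\Big[l^2\{1-\phi(a_0)\}^2\frac{F_C}{1-F_C}\Big]\le\overline F\,E[l^2\phi(a_0)\{1-\phi(a_0)\}]=\overline F\,\zeta^TJ\zeta.
$$

For the lower bound, keep only the uncensored observations:
$$
P_0(\dot\ell_0u)^2\ge c_0\,E\int_0^\tau(\dot L_0u)^2\phi(a_0)e^{\eta_0(t,r_0)}dt.
$$
For fixed $t$ and a fixed value of $r_0$, the function $\dot L_0u$ equals $\{1-\phi(a_0)\}l$ plus an affine function of $x$. The right side is therefore at least $c_0\underline F\,\zeta^TK\zeta$, where
$$
\zeta^TK\zeta=E\Big[\min_{h\ \mathrm{affine}}E\big(\phi(a_0)[\{1-\phi(a_0)\}l-h(X)]^2\,\big|\,\beta_0^TX\big)\Big].
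$$

Suppose that this quadratic form vanishes. Choose $y$ with $\beta_{0,W}^Ty=0$ and $\gamma_{0,W}^Ty=1$. For almost every $x$, the function
$$
z\mapsto\{1-\phi(a_0(x)+z)\}\{l(x)+z\,v_W^Ty\}
$$
is affine near zero, and hence on $\mathbb R$ by analyticity. It tends to zero as $z\to\infty$, so it vanishes identically. Thus $l=0$ almost everywhere and $\zeta=0$. This shows that $K$ is positive definite. ∎
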